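# The irreducible subgroups of exceptional algebraic groups: a proof by centralisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed subgroup of a semisimple algebraic group is irreducible if no proper parabolic subgroup contains it. Thomas classified the irreducible connected subgroups of the exceptional groups by descending through chains of maximal subgroups and comparing composition factors. We give a shorter proof, valid in every characteristic. Subgroups are sorted by their scheme-theoretic centralisers, and conjugacy is then largely decided by Sylow's theorem. In $B_4<F_4$, $A_1D_6<E_7$ and $D_8<E_8$, which contain most of the classes, all fusion comes from triality.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p$, with $p=\infty$ in characteristic zero. Serre [Ser] calls a closed subgroup $X$ *$G$-irreducible* if it lies in no proper parabolic subgroup. It is *$G$-completely reducible* ($G$-cr) if every parabolic subgroup containing $X$ has a Levi subgroup containing $X$. The $G$-cr subgroups are the irreducible subgroups of Levi subgroups, so the irreducible ones are the basic case.

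For classical groups the classification is a question about the natural module [LTe]. For exceptional groups it begins with Dynkin [Dy]. The simple subgroups were found by Liebeck and Seitz [LS1] and Lawther and Testerman [LaT] when $p$ is not small, and by Amende [Am], Stewart [Stw] and Thomas [T1, T2] in general. Building on these lists, Thomas [T3, Theorem 1] found all irreducible connected subgroups. For $E_8$ his proof passes through more than a thousand numbered families. We prove the classification in the following form.

**Theorem 1.** *Let $G$ be simple of exceptional type. Every subgroup listed in Tables 2–4 is $G$-irreducible, and every $G$-irreducible connected subgroup is $\mathrm{Aut}(G)$-conjugate to a listed one. Two listed subgroups are $\mathrm{Aut}(G)$-conjugate if and only if they occur in the same row and are identified by the rule given with the table.*

The tables are in Section 10. Like those of [T3], they give each class exactly once, but they do so in generating form: subgroups of classical factors are specified by modules, and repetitions are removed by a finite rule. We do not reprint the numbered rows of [T3], and we have not compared the two lists line by line. The overgroup lattices in [T3] are a further result and are not treated. Our list includes the maximal $F_4<E_8$ for $p=3$, which was discovered later [CST] and is absent from the 2016 tables.

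The proof starts from the maximal subgroups, as that of [T3] does. It uses no result of [T3]. In place of the full classifications in [T1, T2], it quotes facts about twelve individual simple subgroups and one conjugacy (Lemma 3.5). Two arguments replace most of the enumeration. The first studies the finite centraliser of $X$ as a group scheme, so that $\mu_p$ plays the part of an element of order $p$. The second uses the fact that $D_8$ has at most one closed semistable orbit on each flag variety of $E_8$.

Several ingredients have earlier sources. Separating the subgroups that lie in a subsystem subgroup from the others is Dynkin's idea. The closest work on centralisers is that of Liebeck and Thomas [LTh], who determined the finite groups with irreducible connected centraliser. Lemma 3.7 is a scheme-theoretic form of Seitz's fixed vector lemma [Sei, 1.3]. The fusion arguments follow those of Burnside and Alperin for finite groups. Testing irreducibility by dimensions of composition factors is the method of [T1–T3], which we retain for a short residual list.

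## 2. Notation

We take $G$ to be adjoint and number Dynkin diagrams as in Bourbaki. Write $L(G)$ for the Lie algebra, and $V$ for the Weyl module of dimension $7,26,27,56,248$ in the five types. The natural module of a classical factor is $U$. Irreducible modules are named by their highest weights. For $M\le G$, let $N(M)$ be its normaliser in $\mathrm{Aut}(G)$.

Centres $Z(X)$ are scheme-theoretic, and $F(X)$ is the scheme-theoretic centraliser of $X$ in $G$. A *prime subgroup* is a subgroup scheme $\mu_\ell$ with $\ell$ prime. If $\ell\ne p$, this is just a cyclic group of order $\ell$. A *four-group* is a subgroup scheme $\mu_2\times\mu_2$. The *level* of an irreducible connected subgroup $X$ is the least prime $\ell$ such that $F(X)$ contains some $\mu_\ell$. It is $1$ if there is no such prime.

Let $X$ be a connected semisimple subgroup of a commuting product $M_1\cdots M_k$, with projections $Y_i$. It is irreducible in the product exactly when each $Y_i$ is $M_i$-irreducible. It is a *diagonal subgroup* of $Y_1\cdots Y_k$, obtained by gluing simple factors along isogenies. Two factors are glued *without twist* if the gluing is an isomorphism of simply connected covers. A diagonal subgroup is *twisted* if no two factors are glued without twist. The product itself counts as twisted.

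Frobenius maps kill $\mu_p$. Hence the central $\mu_p$ of a glued factor is embedded only through its least twisted coordinates. In particular:

**(2.1)** If two factors have the same central $\mu_p$ and are glued with a twist, the resulting group contains that $\mu_p$.

## 3. Preliminaries

### Known results

We begin with the Borel–de Siebenthal description of centralisers. It is read from the root system, so it also applies to $\mu_p$. For normalisers and non-toral four-groups see [Ca], [CLSS, 2.15] and [LTh, §§2, 3.2].

**Lemma 3.1.** *If a prime subgroup $\mu_\ell$ has semisimple connected centraliser $M$, then $M$ is in Table 1 and $Z(M)=\mu_\ell$. A semisimple element with semisimple connected centraliser has order at most $6$.*

**Table 1.**

| $G$ | $\ell=2$ | $\ell=3$ | $\ell=5$ |
|---|---|---|---|
| $G_2$ | $A_1\tilde A_1$ | $A_2$ | |
| $F_4$ | $B_4,\ A_1C_3$ | $A_2\tilde A_2$ | |
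| $E_6$ | $A_1A_5$ | $A_2^3$ | |
| $E_7$ | $A_1D_6,\ A_7$ | $A_2A_5$ | |
| $E_8$ | $D_8,\ A_1E_7$ | $A_8,\ A_2E_6$ | $A_4^2$ |

The group $N_G(M)/M$ is trivial for $\ell=2$, except for $A_7$. It is $S_3$ for $A_2^3$, cyclic of order $4$ for $A_4^2$, and of order $2$ otherwise. Except for $A_2^3$, its involution acts as a graph automorphism on every factor. We label $A_2^3$ so that
$$V=(10,01,00)+(00,10,01)+(01,00,10).$$
A 3-cycle then permutes the coordinates, and a transposition acts as $(x,y,z)\mapsto(y^*,x^*,z^*)$, where $*$ is inverse transpose. Put $\Delta=\{(x,x,x)\}$.

We call $B_4$, $A_1D_6$, $D_8$ and their centres *orthogonal*. A toral four-group with semisimple connected centraliser $D$ is of one of two kinds.

- $D=D_4<F_4$, $A_1^3D_4<E_7$ or $D_4^2<E_8$. We call these *triality subgroups*. All three subgroups $\mu_2$ are orthogonal. They are permuted cyclically by $N_G(D)$, which thereby induces triality on each factor $D_4$ and a 3-cycle on $A_1^3$.
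- $D=A_1^2B_2<F_4$ or $A_1^2D_6<E_8$. Exactly one $\mu_2$ is orthogonal.

A non-toral four-group with irreducible connected centraliser occurs only in $E_7$ with $p\neq2$. Then $D$ is the image of $SO_8<A_7$, and $N_G(D)=(2^2\times D).S_3$ induces triality on $D$ while permuting the three involutions.

**Theorem 3.2** ([LS3, Theorem 1, Corollary 2], [CST]). *Up to $\mathrm{Aut}(G)$, the reductive maximal connected subgroups not in Table 1 are as follows.*

- $G_2$: $\tilde A_2$ $(p=3)$, $A_1$ $(p\ge7)$.
- $F_4$: $C_4$ $(p=2)$, $A_1G_2$ $(p\ne2)$, $G_2$ $(p=7)$, $A_1$ $(p\ge13)$.
- $E_6$: $F_4$, $C_4$ $(p\neq2)$, $A_2G_2$, $G_2$ $(p\ne7)$, $A_2$ $(p\ge5)$.
- $E_7$: $G_2C_3$, $A_1F_4$, $A_1G_2$ $(p\ne2)$, $A_1A_1$ and $A_2$ $(p\ge5)$, two $A_1$ $(p\ge17,19)$.
- $E_8$: $G_2F_4$, $F_4$ $(p=3)$, $B_2$ and $A_1A_2$ $(p\ge5)$, three $A_1$ $(p\ge23,29,31)$.

We use the restrictions of $V$ and $L(G)$ to these groups [LS3, §10], and the following standard facts about them [Sei, LS3].

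- The $G_2$ factors of $A_1G_2<F_4$, $A_2G_2$, $G_2C_3$ and $G_2F_4$ lie in a subsystem subgroup $D_4$. The $F_4$ factors of $A_1F_4$ and $G_2F_4$ are the $F_4<E_6$.
- The $A_2$ of $A_2G_2$ is $\tilde A_2<F_4$, an untwisted diagonal of two subsystem subgroups $A_2$. The $A_1$ of $A_1F_4$ is an untwisted diagonal of three root subgroups $SL_2$.
- For $\tilde A_2<G_2$, $A_2<E_6$, $A_2<E_7$ and $A_1A_2<E_8$, an involution of $G$ induces the graph automorphism of $A_2$ and centralises any other factor.
- For $p\neq2$, an involution of $E_8$ interchanges the $G_2$ factors of $A_1G_2G_2$ and centralises $A_1$.

Also, each reductive maximal connected subgroup of the maximal $F_4<E_8$ lies in a maximal connected subgroup of $E_8$ from another class [CST, §4].

**Lemma 3.3.**

1. *An irreducible connected subgroup is semisimple, has finite centraliser, and is irreducible in every connected reductive overgroup. It centralises no non-trivial unipotent element* [LTe, 2.1], [BT].
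2. *A normal subgroup of a $G$-cr group is $G$-cr, and a $G$-cr group has reductive centraliser. Let $H$ be a Levi subgroup, or $C_G(\sigma)^\circ$ for an automorphism $\sigma$ of finite order prime to $p$. Then a subgroup of $H$ is $H$-cr if and only if it is $G$-cr* [BMR, 3.10, 3.12, 3.21, 3.22].
3. *If $H$ is semisimple and a vector in an $H$-module is fixed by an $H$-irreducible subgroup, then its $H$-orbit is closed* [Ke, 3.5].

**Lemma 3.4** (see [LTe, 2.2]). *A connected subgroup $X$ of $SL(U)$ is irreducible exactly when $U$ is an irreducible module. A connected subgroup $X$ of $Sp(U)$ or $SO(U)$ is irreducible exactly when one of the following holds.*

1. *$U$ is an orthogonal sum of pairwise non-isomorphic non-degenerate irreducible modules. If $p=2$ and $\dim U$ is odd, we first factor out the radical.*
2. *$p=2$, $X\le SO_{2n}$ fixes a non-singular vector $v$, the symplectic module $v^\perp/v$ is as in (1), and its form is not the polarisation of an invariant quadratic form.*

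The last condition says that $X$ lies in no $SO_{2n-2}$. An irreducible module has at most one invariant form up to scalars, so the module in (1) or (2) determines $X$ up to isometry. An $O_{2n}$-class splits under $SO_{2n}$ exactly when the normaliser lies in $SO_{2n}$.

By Steinberg's tensor product theorem and [Lü], the summands that occur below are tensor products of twists of the following modules:

- natural modules, and restricted $A_1$-modules;
- spin modules for $B_3,D_4,B_4$, and the minimal module for $G_2$;
- composition factors of the adjoint modules for $A_2,A_3,B_2,G_2$;
- $20$ for $B_2$ and $010$ for $C_3$.

The same sources give the proper irreducible connected subgroups of the groups $SL_n$ that we need.

- $n=3,5,7$: subgroups of $SO_n$, with $p\ne2$.
- $n=6$: $SL_3\otimes SL_2$, $S^2SL_3$ $(p\ne2)$, $SO_6$, $Sp_6$, $G_2$ $(p=2)$, $A_1$ of highest weight $5$ $(p\ge7)$, and twisted diagonals of $SO_3\otimes SL_2$ $(p\neq2)$.
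- $n=8$: $SL_2\otimes SL_4$, $Sp_8$, $SO_8$, $A_2<SO_8$ $(p\ne3)$, $A_1<Sp_8$ of highest weight $7$ $(p\ge11)$, and subgroups of $\mathrm{Spin}_7$, $Sp_2\otimes Sp_4$ or $SL_2^{\otimes3}$. For $p=2$ the last two groups lie in $\mathrm{Spin}_7$.
- $n=9$: subgroups of $SL_3\otimes SL_3$, or of $SO_9$ $(p\ne2)$.

**Lemma 3.5.**

1. [T1, Corollary 2] *The following are not $G$-cr:*
   - *for $p=2$, one of the two classes of $B_4<D_8$ acting on $U$ by the spin module, and the untwisted diagonal of $G_2G_2<G_2C_3$;*
   - *for $p=3$, the untwisted diagonal of $A_2\tilde A_2<A_2G_2<E_6$, and one of the two untwisted diagonals of $A_2\cdot S^2SL_3<A_2A_5$;*
   - *for $p=7$, the untwisted diagonal of $G_2G_2<G_2F_4$, where the second factor is maximal in $F_4$.*
2. [T2, Theorems 3–6 and their proofs] *Each of the following subgroups $A_1$ is reducible or lies in a proper reductive subgroup of maximal rank:*
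   - *the maximal $A_1$ of $G_2<F_4$ $(p=7)$, and that of $B_2<E_8$;*
   - *the untwisted diagonal of the principal subgroups $A_1$ of the two factors of $M$, where $M$ is $A_1G_2<F_4$, one of $G_2C_3,A_1G_2,A_1A_1<E_7$, or $G_2F_4<E_8$.*

   *For $p\ge11$, the maximal subgroups $A_1$ of $G_2<E_6$ and $C_4<E_6$ are conjugate.*

In (2) we have $p\ge5$, so none of the seven subgroups has level $1$.

**Theorem 3.6** ([LS2, Corollary 1]). *Let $p$ be good for $G$, and let $X$ be $G$-cr of type $A_1$. There is a unique commuting product of subgroups $A_1$, each with weights at most $2p-2$ on $L(G)$, in which $X$ is diagonal with distinct twists.*

### Centralisers

From now on $X$ is connected.

**Lemma 3.7.** *Let $X$ be irreducible and $F=F(X)$. Then $F(K)$ is a finite group of order prime to $p$. The subgroups $\mu_p$ of $F$ generate a normal subgroup $F_1\cong\mu_p^r$, whose Lie algebra is $L(G)^X$. Every prime subgroup of $F$ is the centre of a group in Table 1.*

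*Proof.* The first and last claims follow from Lemmas 3.3(1) and 3.1. A non-zero nilpotent element of $L(G)$ has $0$ in its orbit closure. So $L(G)^X$ contains none, by Lemma 3.3(3). By Jordan decomposition it consists of semisimple elements.

If $[x,y]=cy$ in this algebra, then $(\mathrm{ad}\,y)^2x=0$, and so $[x,y]=0$. Hence the algebra is abelian and toral. It is the Lie algebra of $F$, so the Frobenius kernel of $F$ is $\mu_p^r$. ∎

**Lemma 3.8.** *Let $p<\infty$.*

1. *Let $H$ be a connected subgroup of maximal rank and $A\le H$ a connected diagonalisable subgroup scheme. Then $H$ contains every torus centralised by $C_G(A)^\circ$.*
2. *Let $M$ be in Table 1 with $\ell=p$. An $M$-irreducible subgroup containing $Z(M)$ is $G$-irreducible.*

*Proof.* The smooth connected group $C_H(A)^\circ$ has $A$ in its centre. So $A$ lies in a Cartan subgroup of it, and hence in a maximal torus $T$ of $H$. This torus is maximal in $G$ and lies in $C_G(A)^\circ$, which gives (1).

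For (2), take $A=Z(M)$ and let $H$ be a proper parabolic subgroup containing it. Then $H$ is defined by a non-trivial cocharacter of $T\le M$. So $H\cap M$ is a proper parabolic subgroup of $M$. ∎

Let $M$ be in Table 1. Call an $M$-irreducible subgroup $X$ *isolated* if $Z(M)$ is the only $\mu_\ell$ that commutes with both $X$ and $Z(M)$.

**Lemma 3.9.** *Let $X$ be $M$-irreducible.*

1. *Suppose that $\ell\ne p$, that $Z(M)=\langle s\rangle$, and that $X$ is $G$-reducible. Then $C_G(X)^\circ$ is a torus. It contains an element $u\notin\langle s\rangle$ of order $\ell$ that commutes with $s$, with $su$ conjugate to $s$. In particular, isolated subgroups are irreducible when $\ell\neq p$.*
2. *If $X$ is isolated and irreducible, then every $\mu_\ell$ in $F(X)$ is $C_G(X)$-conjugate to $Z(M)$. So $X$ is conjugate into no other group of Table 1 with the same $\ell$, and its $\mathrm{Aut}(G)$-conjugates in $M$ are $N(M)$-conjugates.*
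3. *If $M$ has classical factors and $X$ is irreducible on each natural module, then $Z(M)$ is the only prime subgroup of $M$ centralising $X$.*

*Proof.* (1) By Lemma 3.3(2), $X$ is $G$-cr. So $S=C_G(X)^\circ$ is reductive and non-trivial. The element $s$ has finitely many fixed points on $S$, so $S$ is soluble [Stb, 10.12], and hence a torus.

The map $x\mapsto[s,x]$ is an isogeny of $S$. All eigenvalues of $s$ on the character lattice are primitive $\ell$th roots of unity, so its degree is a positive power of $\ell$. Choose $u$ of order $\ell$ in its kernel. Surjectivity makes $su$ conjugate to $s$. Finally $u\notin\langle s\rangle$, since $s$ does not centralise $S$.

(2) For $\ell=p$, Lemma 3.7 shows that $Z(M)$ is the only $\mu_p$. Otherwise take a Sylow $\ell$-subgroup of $C_G(X)$ containing $Z(M)$. A central subgroup of order $\ell$ must be $Z(M)$, which is therefore its only subgroup of order $\ell$. Now apply Sylow's theorem. If $X^g\le M$, then $Z(M)^{g^{-1}}=Z(M)^f$ for some $f\in C_G(X)$. Thus $fg\in N(M)$ and $X^{fg}=X^g$.

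(3) A prime subgroup of $PGL(U)$ has a proper Levi subgroup as its connected centraliser. ∎

The next lemma accounts for most failures of irreducibility when $\ell=p$.

**Lemma 3.10.** *Let $G$ have type $E_n$. Let $Y$ be an untwisted diagonal of four commuting root subgroups $SL_2$ with $p=2$, or of three commuting subsystem subgroups $SL_3$ with $p=3$. If $Z(Y)=1$, then $Y$ is not $G$-cr. Consequently every subgroup normalising $Y$ is reducible.*

*Proof.* Let $p=2$. Since $Z(Y)=1$, half the sum of the four roots lies in the weight lattice. It has norm $2$, so it is a root, and $Y$ lies in a Levi subgroup $D_4$. On the natural module, $Y$ acts as $(1\otimes1)\perp(1\otimes1)$. Its fixed space is $2$-dimensional and totally isotropic. So $Y$ fixes a singular line but no opposite line, and is not $D_4$-cr.

Let $p=3$. Then $Y=\Delta$ in a Levi subgroup $E_6$. It is centralised by an element of order $3$ permuting the factors, so it is reducible. On the $27$-dimensional module it acts as three copies of the indecomposable module $10\otimes01$. The centre of a maximal Levi subgroup of $E_6$ has weight spaces of dimensions
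$$(1,16,10),\quad(6,15,6),\quad(2,10,10,5)\quad\text{or}\quad(3,6,9,6,3).\tag{3.1}$$
So $Y$ lies in no proper Levi subgroup, and is not $E_6$-cr. In both cases Lemma 3.3(2) finishes the proof. ∎

### Triality

Let $M$ be orthogonal, so $\dim U=9,12$ or $16$. The triality subgroups in $M$ are the connected stabilisers of non-degenerate $8$-spaces $W\le U$. If $X$ lies in such a subgroup $D$, a *move* replaces $X$ by $X^n$ for some $n\in N_G(D)$.

Moves are easy to compute. We have
$$L(G)/L(D)=\bigoplus_{i=1}^3W_i\otimes W_i',$$
where $W_1=W,W_2,W_3$ are the three $8$-dimensional modules for $\mathrm{Spin}(W)$, and $W_1'=W^\perp$. For $F_4$ each $W_i'$ is trivial. For $E_7$ it is the tensor product of the natural modules of two of the three factors $A_1$. For $E_8$ it is an $8$-dimensional module for the second $D_4$. A move permutes the three summands, and so replaces $U=W_1\perp W_1'$ by $W_i\perp W_i'$.

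**Lemma 3.11.** *Let $M$ be orthogonal.*

1. *Two $G$-irreducible connected subgroups of $M$ are $G$-conjugate if and only if they are related by at most two moves and conjugation in $M$.*
2. *For $p\ne2$, an $M$-irreducible subgroup $X$ is $G$-irreducible if and only if it stays $M$-irreducible after every move.*

*Proof.* (1) Suppose $X,X^g\le M$. Then $s=Z(M)$ and $t=s^{g^{-1}}$ are orthogonal subgroups $\mu_2$ of $F(X)$. If $p=2$, they commute by Lemma 3.7.

If $p\ne2$, regard $s,t$ as involutions. After multiplying $g$ on the left by an element of $C_G(X)$, we may assume that they generate a $2$-group. If they do not commute, this group is dihedral, with central involution $z$. Then $s$ is conjugate to $sz$. So $\langle s,z\rangle$ has two orthogonal involutions, and hence three.

In every case there is an orthogonal $\mu_2$ in $F(X)$, say $z$, that commutes with both $s$ and $t$. A move carries $z$ to $s$, and a second move carries the image of $t$ to $s$. Their composite differs from $g$ by an element of $N_G(s)=M$. The converse is clear.

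(2) The condition is clearly necessary. If $X$ is reducible, take $u$ as in Lemma 3.9(1). The group $C_M(u)^\circ$ contains $X$, so it is semisimple. Since $su$ is conjugate to $s$, it is a triality subgroup. After a move carrying $u$ to $s$, the image of $X$ centralises a non-trivial torus of $M$, and so is $M$-reducible. ∎

For $p=2$ we need three particular subgroups:

- $B_4<D_8$, acting on $U$ by the spin module;
- $A_1C_4=Sp_2\otimes Sp_8<D_8$;
- $A_1C_3<A_1D_6$, obtained from $Sp_2\otimes Sp_6<D_6$ by gluing $Sp_2$ to the factor $A_1$ without twist.

Each description gives two $M$-classes, interchanged by the graph automorphism of $D_n$. The central $\mu_2$ of $\mathrm{Spin}_9$ or $Sp_2$ acts on $U$ by scalars. Its image in $M$ is therefore $Z(M)$ for one class and trivial for the other. We mark the latter class by $\ddagger$.

The unmarked classes are irreducible by Lemma 3.8(2). The groups $B_4^\ddagger$, $A_1C_4^\ddagger$ and $A_1C_3^\ddagger$ are reducible: the first by Lemma 3.5(1), and the others by Lemma 3.10 applied to the factor $A_1$.

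### Subgroups of order three

**Lemma 3.12.** *Let $X$ be irreducible, and let $Z\le F=F(X)$ be $\mu_3$ or $\mu_3^2$. Suppose that $Z$ contains every prime subgroup of $F$ that normalises $Z$ or centralises a non-trivial subgroup of $Z$.*

1. *Every $\mu_3$ or $\mu_3^2$ in $F$ is $C_G(X)$-conjugate into $Z$.*
2. *If $F$ contains a $\mu_2$, then $p\ne3$, $Z\cong\mu_3$, and $Z$ acts non-trivially on some four-group in $F$.*
3. *If $F$ contains no $\mu_2$ or $\mu_5$, then $Z$ contains all its prime subgroups.*

*Proof.* If $p=3$, then $Z=F_1$ is normal, and everything follows. Let $p\ne3$. Elements of $F(K)$ have order at most $6$, so the hypothesis makes $Z$ self-normalising. It is therefore a Sylow $3$-subgroup, and it has a normal complement by Burnside's transfer theorem. This gives (1) and (3).

In (2), $Z$ normalises some non-trivial $\mu_2^r\le F$. For $p=2$ take $F_1$. Otherwise take the elements of order at most $2$ in the centre of a $Z$-invariant Sylow $2$-subgroup of the complement. No non-trivial element of $Z$ fixes a $\mu_2$. So $Z$ is cyclic, and $\mu_2^r$ is a product of $Z$-invariant four-groups. ∎

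The following subgroups of groups $M$ with $\ell=3$ will be called *neutral*:
$$A_2<A_2\tilde A_2,\qquad A_2A_1<A_2\cdot(SL_3\otimes SL_2)<A_2A_5,\qquad A_2<A_2\cdot S^2SL_3<A_2A_5,$$
$$A_2G_2<A_2\cdot(A_2G_2)<A_2E_6,\qquad SL_3\otimes SL_3<A_8.$$
In the first four, the two factors $A_2$ are glued without twist so that the result has trivial centre. The other untwisted gluing contains $Z(M)$.

**Lemma 3.13.** *For $p=3$, neutral subgroups are reducible. For $p\ne3$, an irreducible subgroup $X\le M$ centralises a four-group on which $Z(M)$ acts non-trivially if and only if $X$ lies in a neutral subgroup.*

The proof uses the level $2$ part of Theorem 1 for $G$, which does not depend on this lemma for $G$.

*Proof.* Let $p=3$. The neutral $A_2<F_4$ is $\Delta<E_6$, so it is not $F_4$-cr by Lemmas 3.10 and 3.3(2). The neutral $A_2<E_7$ is reducible by Lemmas 3.5(1) and 3.8(2). The other three groups have a normal subgroup as in Lemma 3.10.

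Let $p\ne3$. Suppose an element $s$ of order $3$ acts non-trivially on a four-group with irreducible connected centraliser $D$. Then $D$ is a triality subgroup or $SO_8<A_7$. On each factor $D_4$, the element $s$ induces a triality automorphism, with fixed group $G_2$ or $A_2$. Put $R=C_D(s)^\circ$. Since $s$ permutes the three non-trivial weight spaces of the four-group,
$$\dim C_G(s)=\dim R+\tfrac13(\dim G-\dim D).$$
So $C_G(s)^\circ$ can be in Table 1 only in these cases:

| $D$ | $D_4<F_4$ | $A_1^3D_4$ | $SO_8<A_7$ | $D_4^2$ | $D_4^2$ |
|---|---|---|---|---|---|
| $R$ | $A_2$ | $A_1A_2$ | $A_2$ | $A_2G_2$ | $A_2A_2$ |
| $\dim C_G(s)$ | $16$ | $43$ | $43$ | $86$ | $80$ |

Each case occurs: $C_G(D)$ is a $2$-group, so the required automorphism is induced by an element of order $3$.

Each $R$ is listed in Table 2. For a triality subgroup $D$, this is because $R$ satisfies Lemma 3.4, its only moves come from $D$, and its type and action on $U$ exclude the groups marked $\ddagger$. So $R$ is irreducible, and $C_G(s)^\circ$ is the group $M$ of the displayed dimension.

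The factors $A_2$ of $R$ have trivial centre. By the lists after Lemma 3.4, and the result for $E_6$, the group $R$ is therefore $SL_3\otimes SL_3$ or a diagonal subgroup of the product used to define the neutral subgroup.

It remains to exclude a twist. The highest weights $ab$ of a factor $A_2$ of $R$ on $L(G)$ satisfy $a+b\le3$, or $a+b\le4$ when $D=SO_8$. Gluing with twists $r,t$ produces $a+b=p^r+2p^t$, or $p^r+3p^t$ respectively. Hence $r=t=0$, and $R$ is neutral. ∎

### Level 1

By Lemma 3.7, $X$ is irreducible of level $1$ exactly when it lies in no proper parabolic subgroup and in no group of Table 1. This holds for all the maximal subgroups in Theorem 3.2.

**Lemma 3.14.** *Each of the following conditions implies that $X$ is irreducible of level $1$.*

1. *$V$ has an $X$-composition factor of dimension greater than $4,16,16,32,133$, for $G=G_2,F_4,E_6,E_7,E_8$ respectively.*
2. *$p$ is odd, and $X$ is a twisted diagonal of a level $1$ subgroup $A_1A_1$ whose factors have only even weights less than $2p$ on $L(G)$.*
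3. *$p\ge7$, and $X$ lies in $M=G_2C_3$, $A_1F_4$ or $G_2F_4$ with projections of level $1$. It projects onto a maximal $A_1$ of a factor $H=G_2$ or $F_4$. It has no trivial composition factor on $L(G)$, and the highest root of $H$ restricts to an $X$-weight of multiplicity one on $L(G)$.*

*Proof.* (1) The stated numbers bound the composition factors of Levi subgroups and of the groups in Table 1.

(2) We may assume $X$ is simple. Let $Y$ be the less twisted factor and $T$ a maximal torus of $Y$. Then $X$ contains the Frobenius kernel $A$ of $T$. No non-zero weight of $T$ on $L(G)$ is divisible by $p$, so $C_G(A)^\circ=C_G(T)$. By Lemma 3.8(1), any connected overgroup of $X$ of maximal rank contains $T$. It then contains $\langle T^X\rangle=Y$, and so contains $A_1A_1$.

(3) A semisimple subgroup of a proper parabolic subgroup has a trivial composition factor on $L(G)$. So $X$ is irreducible. An element $s\in C_G(X)$ stabilises the highest root space of $H$, so it normalises the corresponding long root subgroup.

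The $X$-conjugates of this root subgroup generate $H$, by maximality of the $A_1$. Thus $s$ normalises $H\,C_G(H)^\circ=M$. Since $M$ has trivial centraliser and no outer automorphisms, $s\in M$. It centralises both projections, so $s=1$. There is no $\mu_p$ in $F(X)$, as $p\ge7$. ∎

## 4. Strategy for the proof of Theorem 1

We treat the groups in order of rank, and each group in the order of levels $2,3,5,1$. Level is invariant under conjugacy. An irreducible subgroup of level $\ell>1$ is $M$-irreducible for some $M$ in column $\ell$ of Table 1.

**Level 2.** For orthogonal $M$, Lemma 3.11 settles everything except irreducibility when $p=2$. For the other groups $M$, the listed subgroups will be isolated, apart from two subgroups of $A_7$. Lemma 3.9 then leaves the same question.

**Level 3.** Table 3 omits the subgroups of two kinds of group: neutral groups, and fixed groups of outer automorphisms of $M$ of prime order induced by $N_G(M)$. No omitted subgroup is irreducible of level $3$. For neutral groups and for $\Delta$, this is Lemma 3.13. An involutory automorphism is induced by an involution, because $Z(M)$ has odd order.

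Let $X$ be a listed subgroup. By Lemma 3.9(3) and the omissions, $Z(M)$ is the only prime subgroup of $N_G(M)$ that centralises $X$. So $X$ is isolated, and it is irreducible if $p\ne3$. Whenever it is irreducible, it has level $3$ by Lemmas 3.12 and 3.13, and Lemma 3.9(2) decides conjugacy. Only irreducibility for $p=3$ remains. The extra care needed for $A_2E_6$ is given in Section 9.

**Level 1.** A proper subgroup of level $1$ lies in a group $M$ of Theorem 3.2. This group has trivial centre, so it is a direct product of adjoint groups, and the projections of $X$ must have level $1$. In particular, a projection to a classical factor is irreducible on $U$. This leaves a short list of candidates, to which we apply Lemmas 3.5 and 3.14.

The entries of Table 4 are distinguished as follows. The products listed there differ in type or in their composition factors on $V$. If all factors of $X$ have type $A_1$, then $p$ is good, and Theorem 3.6 recovers the product and the twists from $X$. Every other proper diagonal subgroup in the table has a large composition factor as in Lemma 3.14(1). Its Steinberg factorisation recovers the gluing, up to the identifications stated with Table 4. Those identifications are induced by the involutions listed after Theorem 3.2.

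## 5. Irreducible subgroups of $G_2$

**Theorem 5.1.** *Theorem 1 holds for $G_2$.*

*Proof.* Every irreducible subgroup of $M=A_1\tilde A_1$ is isolated. Let $p=2$. The twisted diagonals contain $Z(M)$ by (2.1), so they are irreducible. The untwisted diagonal fixes a vector in the summand $1\otimes1$ of the $6$-dimensional module. As $G_2$ is transitive on the lines of that module, their stabilisers are parabolic, so this subgroup is reducible.

At level $3$ only $A_2$ itself is listed. At level $1$ we have $G_2$ and the groups of Theorem 3.2, because $SO_3<\tilde A_2$ is centralised by an involution. ∎

From now on $\Gamma$ and $\Gamma'$ denote level $1$ subgroups of $G_2$. These are $G_2$, $\tilde A_2$ $(p=3)$ and the maximal $A_1$ $(p\ge7)$. Each is irreducible on the minimal module.

## 6. Irreducible subgroups of $F_4$

**Theorem 6.1.** *Theorem 1 holds for $F_4$.*

### 6.1. $M=B_4$

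Let $p=2$, and suppose an $M$-irreducible subgroup lies in a maximal parabolic subgroup $P$, with Levi factor $L$. Then $H=(M\cap P)^\circ$ is $M$-irreducible, hence semisimple, and it maps to $L'$ with finite kernel. So
$$36-\dim G/P\le\dim H\le\dim L'.$$
The pair $(\dim G/P,\dim L')$ is $(20,11)$ or $(15,21)$. Hence $H$ has type $B_3$ or $C_3$, and Lemma 3.4 shows that $H=\mathrm{Spin}_7<D_4$. A move makes $H$ reducible in $M$, as Table 2 requires.

### 6.2. $M=A_1C_3$

If $X$ is reducible on the $6$-dimensional module, then $X\le A_1^2B_2\le B_4$. Otherwise $X$ is isolated. When $p=2$ its projection to $C_3$ then has no factor $A_1$. So $X$ contains the first factor of $M$, and hence $Z(M)$.

### 6.3. $M=A_2\tilde A_2$

Let $p=3$. A listed subgroup has a factor $A_2$ that is not neutral. By (2.1) it contains $Z(M)$, so it is irreducible.

### 6.4. Level 1

Let $p=2$ and $X\le C_4$. The groups $C_4$ and $\tilde D_4=SO_8$ are irreducible on $V$. Every other candidate is $A_2$ or lies in $\mathrm{Spin}_7$. The exceptional bijective endomorphism of $F_4$ carries these two groups into the long root $D_4$. There the first is centralised by an element of order $3$, and the second is reducible. So neither gives a subgroup of level $1$.

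In $A_1G_2$, the twisted diagonals of $A_1\Gamma$ have a composition factor of dimension $21$. The two remaining non-maximal candidates, both of type $A_1$, are excluded by Lemma 3.5(2). ∎

## 7. Irreducible subgroups of $E_6$

**Theorem 7.1.** *Theorem 1 holds for $E_6$.*

### 7.1. $M=A_1A_5$

Every $M$-irreducible subgroup is isolated. For $p=2$, it contains the first factor unless that factor is glued to the $SL_2$ of $SL_3\otimes SL_2$. A twisted gluing contains $Z(M)$. The untwisted one is reducible by Lemma 3.10.

### 7.2. $M=A_2^3$

Let $p=3$, and let $X$ be a listed subgroup not containing $Z(M)$. If $X$ has no factor $A_2$, it is a twisted diagonal of $SO_3^3$. Its composition factors on $V$ then have dimensions $9,9,9$.

Otherwise, the least twisted coordinates of a factor $A_2$ must be $(x,x^*)$, since $\Delta$ is omitted. The third projection is neither $SO_3$, which is omitted, nor a separate $SL_3$, which contains $Z(M)$. So it is glued to the first two with a larger twist, and the dimensions are $9,9,6,3$.

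Neither list of dimensions refines a list in (3.1), so $X$ is irreducible.

For later use, Lemma 3.12(3) shows in every characteristic that $Z(M)$ is the only prime subgroup centralising a subgroup of level $3$.

### 7.3. Level 1

Let $p\neq2$. An involutory automorphism inverting a maximal torus of $A_2^3$ has fixed group $C_4$ in $G$ and $SO_3^3$ in $A_2^3$. This $SO_3^3$ has level $3$, so it is irreducible on the natural module of $C_4$. It is therefore $SL_2^{\otimes3}$, whose subgroups are thus excluded.

The subgroup $SO_3$ of the maximal $A_2$ is centralised by an involution. The subgroup $SO_3G_2<A_2G_2$ lies in $F_4$. Lemma 3.5 excludes the untwisted diagonal of $A_2\tilde A_2$, and identifies the maximal subgroups $A_1$ of $G_2$ and $C_4$. The remaining candidates are those of Table 4.

Apart from two subgroups $A_1$, each is maximal or has a composition factor of dimension at least $21$. For the maximal $A_1$ of $F_4$, the dimensions are $17,9,1$, or $9,9,8,1$ if $p=13$. For that of $C_4$, they are $13,9,5$, or $9,9,5,4$ if $p=11$. These refine neither a list in (3.1) nor the decomposition $(12,15)$ for $A_1A_5$. Both groups have the restricted composition factor of highest weight $8$. This is not a tensor product of two $3$-dimensional modules, which rules out $A_2^3$. ∎

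## 8. Irreducible subgroups of $E_7$

**Theorem 8.1.** *Theorem 1 holds for $E_7$.*

### 8.1. $M=A_1D_6$

Let $p=2$, and let $X$ be $M$-irreducible but $G$-reducible. We use Lemma 9.2 below, whose proof is independent of this section.

Work in $E_8$, and let $A$ be the root $SL_2$ centralising $E_7$. Then $AX\le A_1^2D_6<D_8$ is $E_8$-reducible. It is $D_8$-irreducible, because the $16$-dimensional module is the orthogonal sum of $U$ and a $4$-dimensional irreducible module on which $A$ acts non-trivially.

Suppose a move by $n\in N_{E_8}(D_4^2)$ makes $AX$ reducible in $D_8$. All root subgroups $SL_2$ of $D_4^2$ are conjugate under its normaliser in $D_8$. So we may assume that $n$ centralises $A$. Then $n\in E_7$ normalises $A_1^3D_4$, and gives a move that makes $X$ reducible in $M$.

Otherwise $AX$ lies in $B_4^\ddagger$ or $A_1C_4^\ddagger$. The coroot of $A$ has twelve zero weights on the $16$-dimensional module. A non-trivial cocharacter of $B_4$ has at most eight. So does a cocharacter of $Sp_2\otimes Sp_8$ with non-trivial first component. Hence $AX\le A_1C_4^\ddagger$, with $A$ a natural $Sp_2<Sp_8$. It follows that $X\le A_1C_3^\ddagger$.

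### 8.2. $M=A_7$

The group $Sp_8$ fixes the divided square of its form in $\Lambda^4U\subset L(G)$. If it were irreducible, Lemma 3.7 would give a $\mu_p$ centralising it and not lying in $M$. For $p=2$ this is impossible, since that $\mu_2$ must commute with $Z(M)$. For odd $p$ it is impossible by Table 1. So $Sp_8$ is reducible.

For $p=2$, Lemma 3.10 shows that $SL_2\otimes SL_4$ is reducible too. This leaves only $M$.

Let $p\ne2$. The groups $M$ and $SL_2\otimes SL_4$ are not self-dual on $U$, so they are isolated. Every other candidate $X$ lies in $SO_8$, and its centraliser in $M.2$ is the non-toral four-group.

By Lemma 3.9(1), such an $X$ is irreducible exactly when it is irreducible in all three corresponding groups $A_7$. Equivalently, it is irreducible on all three $8$-dimensional modules for $D_4$. This excludes the subgroups of $\mathrm{Spin}_7$ and $Sp_2\otimes Sp_4$, and leaves $SO_8$ and $A_2$ $(p\ge5)$. Neither has a factor $A_1$, so neither is conjugate into $A_1D_6$.

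### 8.3. $M=A_2A_5$

Let $p=3$. A listed subgroup either projects onto the first factor, or projects onto $SL_6$, $SL_3\otimes SL_2$ or $S^2SL_3$ in the second. It is not neutral, so by (2.1) it contains $Z(M)$. Hence it is irreducible.

### 8.4. Level 1

The Weyl module of highest weight $n$ for $A_1$ has no trivial composition factor when $0<n<2p-2$. We use this when applying Lemma 3.14(3).

**$M=G_2C_3$.** The candidates are the diagonal subgroups of $\Gamma Y$, with $Y\le C_3$ irreducible on $U$. The twisted ones have a composition factor of dimension at least $36$. Lemma 3.5 excludes untwisted gluing when $Y$ is $G_2$ or the maximal $A_1$.

This leaves the product $\Gamma\cdot(SO_3\otimes SL_2)$ of three groups $A_1$, with $p\ge7$. Gluing $SO_3$ to $SL_2$ without twist makes $U$ reducible. Gluing $SO_3$ to $\Gamma$ without twist is excluded by Section 6.4, since $SO_3\Gamma<F_4$.

So let $J=A_1A_1$ be obtained by gluing $\Gamma$ to $SL_2$ without twist. Its character on $L(G)$ is the sum of the Weyl characters
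$$(10,0),\ (2,0)^2,\ (8,2),\ (6,2),\ (4,2),\ (0,2),\ (6,4),\ (2,4).$$
Lemma 3.14(3) applies to $J$ with $H=G_2$. Lemma 3.14(2) then applies to its twisted diagonals.

**$M=A_1F_4$.** The subgroup $A_1\cdot A_1G_2$ lies in $G_2C_3$ and has been treated. The groups $A_1Y$ with $Y=C_4,\tilde D_4$ $(p=2)$ or $G_2$ $(p=7)$ have a composition factor of dimension $52$.

For $p\ge13$, the untwisted diagonal of $A_1A_1$ has Weyl characters $22,18,16,14^2,10^2,8,6,2^2$ on $L(G)$. It has level $1$ by Lemma 3.14(3). Hence so does $A_1A_1$, and so do its twisted diagonals by Lemma 3.14(2).

**$M=A_1G_2$.** The first factor is $G$-cr, with connected centraliser $G_2$. So a parabolic subgroup containing $A_1\Gamma$ is defined by a cocharacter of $G_2$, and it cannot be proper. An element centralising $A_1\Gamma$ normalises $M$, so it lies in $M$ and is trivial.

For $p=3$, the group $A_1\Gamma$ has trivial centre, so it does not have level $3$ by Section 8.3. Thus it has level $1$ in all cases. When $\Gamma=A_1$, the two factors have weights at most $4$ and $12$ on $L(G)$. Lemmas 3.14(2) and 3.5(2) settle the diagonals.

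**Other $M$.** The same two lemmas settle the maximal $A_1A_1$, whose factors have weights at most $6$ and $8$. The subgroup $SO_3$ of the maximal $A_2$ is centralised by an involution. ∎

## 9. Irreducible subgroups of $E_8$

**Theorem 9.1.** *Theorem 1 holds for $E_8$.*

### 9.1. $M=D_8$

Only the following statement remains to be proved.

**Lemma 9.2.** *Let $p=2$, and let $X$ be $M$-irreducible and $G$-reducible. Then $X$ lies in a conjugate of $B_4^\ddagger$ or $A_1C_4^\ddagger$, or a move makes $X$ reducible in $M$.*

*Proof.* Let $\mathcal H$ be the set of maximal members of the family of connected subgroups that are $M$-irreducible and $G$-reducible. If $H\in\mathcal H$ lies in a proper parabolic subgroup $P$, then $H=(M\cap P)^\circ$. We show that $\mathcal H$ has at most three $M$-classes, and then exhibit three.

*Step 1. On each variety $G/P$, at most one $M$-orbit has an $M$-irreducible connected stabiliser.*

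Let $C$ be the affine cone over an equivariant projective embedding of $G/P$. The subgroup $M$ is spherical in every characteristic [KR], so it has a dense orbit on $G/P$. Hence each homogeneous component of $K[C]^M$ has dimension at most one. It follows that scalars act transitively on the complement of the vertex in $C/\!/M$.

An $M$-irreducible connected stabiliser is semisimple, so it fixes a non-zero vector $v\in C$ above the given point. The orbit $Mv$ is closed by Lemma 3.3(3). Invariants separate closed orbits, so $v$ does not map to the vertex. Any two such vectors therefore have the same image after rescaling, and so lie in one orbit.

*Step 2. Every $H\in\mathcal H$ lies in a maximal parabolic subgroup obtained by deleting node $1$, $2$ or $7$.*

Take a parabolic subgroup that is minimal subject to containing $H$. Let $L$ be its Levi factor and $I$ the set of nodes of $L$. Then $H$ maps with finite kernel onto an irreducible subgroup of $L'$.

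For $i\notin I$, let $P_i$ be the corresponding maximal parabolic overgroup. Then $\dim H\ge120-\dim G/P_i$. In particular,
$$\dim H\ge22\ \text{ if }3\notin I,\qquad \dim H\ge63\ \text{ if }8\notin I.$$

The group $L$ has no factor $A_2$, $A_4$ or $A_6$. Indeed, for $p=2$ the groups $SL_3,SL_5,SL_7$ have no proper irreducible connected subgroups. So $H$ would map onto such a factor, and would have a non-trivial central element of odd order. The connected centraliser in $D_8$ of such an element is a proper Levi subgroup, contrary to $M$-irreducibility.

Suppose now that $\{1,2,7\}\subseteq I$. If $8\in I$, then $6\in I$, to avoid a factor $A_2$. If also $5\in I$, avoiding $A_4$ and $A_6$ forces $4\in I$ and then $3\in I$, so that $L=G$. Thus $5\notin I$. Avoiding $A_2$ and $A_4$ among the first four nodes now gives $I=\{1,2,6,7,8\}$. But then $\dim L'=21<22$.

So $8\notin I$. Then $\dim L'\ge63$ and $1,7\in I$, which forces $L'=E_7$. By the list of maximal subgroups, $H$ has type $E_7$, $A_7$ or $A_1D_6$. The first two have no non-trivial self-dual irreducible module of dimension at most $16$, contrary to Lemma 3.4. In the third case the factor $D_6$ is a natural $\mathrm{Spin}_{12}$. It contains $Z(M)$, contrary to Lemma 3.8(2).

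*Step 3. The three classes.*

By Steps 1 and 2, $\mathcal H$ has at most three classes. The natural subgroup $B_3B_3<D_4^2$ fixes a singular vector of $U$, so it is reducible. A move turns it into a group $B$ acting on $U$ as the sum of two spin modules. Thus $B$, $B_4^\ddagger$ and $A_1C_4^\ddagger$ are all $M$-irreducible and $G$-reducible.

The list of modules after Lemma 3.4 shows that $M$ is the only larger connected subgroup containing $B_4^\ddagger$ or $A_1C_4^\ddagger$. It also shows that a larger connected subgroup containing $B$ is either $M$ or lies in $D_4^2$. In the latter case it contains a factor $\mathrm{Spin}_8$. All these overgroups contain $Z(M)$, so they are $G$-irreducible.

Hence the three groups lie in $\mathcal H$. They are pairwise non-conjugate, so they represent all its classes. ∎

### 9.2. $M=A_1E_7$

Let $Y$ be the projection of $X$ to $E_7$. If $Y\le A_1D_6$, then $X\le A_1^2D_6\le D_8$. If $Y$ is not conjugate into $A_1D_6$, then $X$ is isolated, by the list of four-groups.

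Let $p=2$ in the latter case. Then $X$ contains $Z(M)$ unless the first factor of $M$ is glued to a factor $A_1$ of $Y$. By Theorem 8.1, that factor is the $SL_2$ of $SL_3\otimes SL_2$ or the $A_1$ of $A_1F_4$. Each is an untwisted diagonal of three root subgroups $SL_2$, with centre $Z(M)$. So a twisted gluing is irreducible by (2.1), and an untwisted gluing is reducible by Lemma 3.10.

In every characteristic, distinct factors $A_1$ of $Y$ have different weights on the $56$-dimensional module. So the $M$-class of $X$ is specified by $Y$, the glued factor if there is one, and the twist.

### 9.3. $M=A_8$

Every proper $M$-irreducible subgroup lies in $SO_9$ or in the neutral subgroup. So only $M$ has level $3$.

### 9.4. $M=A_2E_6$

If $X$ has level $3$, its projection $Y$ to $E_6$ cannot have level $2$. If $Y$ has level $3$, then $X\le A_2^4$, which is treated next. So let $Y$ have level $1$. Then $Z(M)$ is the only prime subgroup of $M$ centralising $X$, and Section 4 applies. It remains to prove that the listed subgroups are irreducible when $p=3$.

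If $Y$ is $E_6$, $F_4$ or $C_4$, then $X$ contains a factor of $M$, and hence contains $Z(M)$.

Let $Y$ be the maximal $G_2$ or its subgroup $\tilde A_2$. Both are irreducible on the $27$-dimensional module. An untwisted gluing contains $Z(M)$, since $\tilde A_2$ has trivial centre. Otherwise $X$ has two composition factors of dimension $81$ on $L(G)$. The composition factors of a proper Levi subgroup cannot accommodate both.

Finally, let $X\le(A_2A_2)\Gamma$ with $\Gamma\le G_2$. As in Section 6.3, its projection $X_0$ to $A_2A_2$ has a factor $A_2$ with centre $Z(M)$. So does $X$, unless that factor is glued to $\Gamma=\tilde A_2$ and $\Gamma$ is strictly the least twisted.

In that case let $T$ be a maximal torus of $\Gamma$, and let $A$ be the Frobenius kernel of the corresponding torus of the glued factor. Then $A\le TZ(M)$. It projects onto the Frobenius kernel of $T$, and it contains $w^\vee(\mu_3)$ for each root $w$ of $\Gamma$.

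The non-zero $T$-weights on $L(G)$ are the roots of $G_2$. A short root $w$ is non-trivial on $w^\vee(\mu_3)$. A long root is not divisible by $3$, and $Z(M)$ acts trivially on its weight space. Hence $C_G(A)^\circ$ centralises $T$. By Lemma 3.8(1), a parabolic subgroup containing $X$ contains $\langle T^X\rangle=\Gamma$. It then contains $X_0\Gamma\ge Z(M)$, so it equals $G$ by Lemma 3.8(2).

In every characteristic, the $N(M)$-classes are specified by $Y$ and the gluing. Consider two gluings that differ by a graph automorphism. They are conjugate if the glued factor of $Y$ is $\tilde A_2$ or the maximal $A_2$, by the involutions listed after Theorem 3.2. Otherwise that factor is not self-dual on the $27$-dimensional module, and the two gluings have different characters on $L(G)$.

### 9.5. $M=A_2^4$

Here $Z=Z(M)\cong\mu_3^2$, and $N_G(M)/M=GL_2(3)$ acts naturally on $Z$ [Ca]. The four prime subgroups of $Z$ are the centres of the four factors, and each has centraliser $A_2E_6$. The element $-1$ induces a graph automorphism on each factor, with fixed group $SO_3^4$. The conditions in Table 3 are therefore necessary for level $3$.

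Suppose they hold. By the last remark of Section 7.2, a prime subgroup that centralises both $X$ and some $\mu_3\le Z$ lies in $Z$. The only element of prime order in $GL_2(3)$ without a non-zero fixed vector is $-1$. So the hypothesis of Lemma 3.12 holds. Once $X$ is known to be irreducible, that lemma gives level $3$, and it shows that conjugacy is $N(M)$-conjugacy as in Lemma 3.9(2). Such an $X$ is not isolated, so it is conjugate to no subgroup listed in Sections 9.3 and 9.4.

For $p\ne3$, suppose $X$ is reducible, and apply Lemma 3.9(1) in one of the groups $A_2E_6$. The element $u$ lies in $Z$, and $X$ centralises a non-trivial torus of $C_G(u)$. This contradicts the irreducibility of $X$ in $C_G(u)=A_2E_6$.

For $p=3$, take a factor $A_2$ of $X$. The kernel of $SL_3^4\to M$ has four prime subgroups, each supported on three coordinates. So if this factor had trivial centre, its least twisted coordinates would form $\Delta$ in one of the four groups $E_6$. That is excluded. Hence $X$ contains some $\mu_3\le Z$, and Lemma 3.8(2) applies in its centraliser.

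### 9.6. $M=A_4^2$

An $M$-irreducible subgroup with no factor $A_4$ lies in $SO_5SO_5$, which is centralised by an involution. The others are isolated.

For $p=5$ they contain $Z(M)$. Indeed, the centre of a factor $A_4$ maps to $\mu_5^2$ with exponents $(1,0)$, $(0,1)$ or $(1,\pm1)$, whereas the kernel of $SL_5^2\to M$ has exponents $(1,\pm2)$. So they are irreducible for all $p$.

No subgroup of level $2$ or $3$ has a factor $A_4$, so these subgroups have level $5$. Lemma 3.9(2) decides conjugacy.

### 9.7. Level 1

Consider first $G_2F_4$. For $Y=F_4$, $C_4$, $\tilde D_4$ or $G_2$ $(p=7)$, the twisted diagonals of $\Gamma Y$ have a composition factor of dimension at least $156$. Those of $\Gamma\Gamma'A_1$ have one of dimension $147$.

Untwisted gluings in these products are excluded as follows. For $G_2G_2$ with $p=7$, use Lemma 3.5(1). If $\Gamma$ is glued to $\Gamma'$ without twist, the result is centralised by an involution interchanging the two groups $G_2$. If $\Gamma$ or $\Gamma'$ is glued to the third factor without twist, use that involution and Section 6.4.

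For $p\ge13$, the product of the maximal subgroups $A_1$ of $G_2$ and $F_4$ has Weyl characters
$$(10,0),\ (2,0),\ (6,16),\ (6,8),\ (0,22),\ (0,14),\ (0,10),\ (0,2)$$
on $L(G)$. It has level $1$ by Lemma 3.14(3), and hence so does its overgroup $G_2A_1$. Lemmas 3.14(2) and 3.5(2) settle its diagonals.

The other maximal subgroups contribute only themselves. For $B_2$ this follows from Lemma 3.5(2). For $A_1A_2$ and $F_4$ it follows from the facts after Theorem 3.2. This proves Theorem 9.1, and with it Theorem 1. ∎

## 10. Tables for Theorem 1

Tables 2 and 3 list $M$-irreducible connected subgroups. These are obtained by choosing an irreducible projection to each factor of $M$, from Lemma 3.4 or from the tables for a smaller group, and then choosing a gluing. Exclusions apply to all $N(M)$-conjugates of the groups named.

**Table 2. Level 2.** Subgroups are identified under $N(M)$. For $B_4$, $A_1D_6$ and $D_8$, they are also identified under at most two moves.

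| $G$ | $M$ | $M$-irreducible subgroups listed |
|---|---|---|
| $G_2$ | $A_1\tilde A_1$ | all, except the untwisted diagonal if $p=2$ |
| $F_4$ | $B_4$ | those that stay $M$-irreducible after every move |
| | $A_1C_3$ | those irreducible on the natural module of $C_3$ |
| $E_6$ | $A_1A_5$ | all, except the untwisted diagonal $A_1A_2<A_1\cdot(SL_3\otimes SL_2)$ if $p=2$ |
| $E_7$ | $A_1D_6$ | those that stay $M$-irreducible after every move and, if $p=2$, do not lie in $A_1C_3^\ddagger$ |
| | $A_7$ | $A_7$; $SL_2\otimes SL_4$ and $SO_8$ $(p\ne2)$; $A_2<SO_8$ $(p\ge5)$ |
| $E_8$ | $D_8$ | those that stay $M$-irreducible after every move and, if $p=2$, do not lie in $B_4^\ddagger$ or $A_1C_4^\ddagger$ |
| | $A_1E_7$ | those whose projection to $E_7$ is listed outside the row $A_1D_6$; if $p=2$, any gluing to the first factor must be twisted |

**Table 3. Levels 3 and 5.** Subgroups are identified under $N(M)$. Exclusions involving $SO_n$ apply for $p\ne2$.

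| $G$ | $M$ | $M$-irreducible subgroups listed |
|---|---|---|
| $G_2$ | $A_2$ | $M$ |
| $F_4$ | $A_2\tilde A_2$ | those not in $SO_3SO_3$ or the neutral subgroup |
| $E_6$ | $A_2^3$ | those not in $\Delta$ or $\{(x,x^*,y):y\in SO_3\}$ |
| $E_7$ | $A_2A_5$ | those not in $SO_3Sp_6$, $SO_3SO_6$ or a neutral subgroup |
| $E_8$ | $A_8$ | $M$ |
| | $A_2E_6$ | those whose projection to $E_6$ is in Table 4, and which are not in $SO_3F_4$, $SO_3C_4$ or the neutral subgroup |
| | $A_2^4$ | those not in $SO_3^4$ whose four projections to $A_2^3<E_6$ are all listed above |
| | $A_4^2$ | those with a factor $A_4$ |

**Table 4. Level 1.** The list consists of $G$, the groups of Theorem 3.2, and the following subgroups of those groups. Here $\Gamma,\Gamma'$ range over $G_2$, $\tilde A_2$ $(p=3)$ and $A_1$ $(p\ge7)$. Square brackets denote all twisted diagonal subgroups, including the product, and $M$ itself is counted only once. The only identifications are by graph automorphisms of factors $\tilde A_2$ and by the interchange of $\Gamma$ and $\Gamma'$.

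| $G$ | $M$ | Subgroups |
|---|---|---|
| $F_4$ | $C_4$ $(p=2)$ | $\tilde D_4$ |
| | $A_1G_2$ $(p\ne2)$ | $[A_1\Gamma]$ |
| $E_6$ | $F_4$ | all subgroups of level $1$ in $F_4$ |
| | $C_4$ | the maximal $A_1$ $(p\ge11)$ |
| | $A_2G_2$ | $[A_2\Gamma]$ |
| | $G_2$ | $\tilde A_2$ $(p=3)$ |
| $E_7$ | $G_2C_3$ | $[\Gamma Y]$ for $Y\le C_3$ irreducible on $U$; $[J]$ $(p\ge7)$, with $J$ as in Section 8.4 |
| | $A_1F_4$ | $A_1C_4$, $A_1\tilde D_4$ $(p=2)$; $A_1G_2$ $(p=7)$; $[A_1A_1]$ and its untwisted diagonal $(p\ge13)$ |
| | $A_1G_2$ $(p\neq2)$ | $[A_1\Gamma]$ |
| | $A_1A_1$ $(p\ge5)$ | $[A_1A_1]$ |
| $E_8$ | $G_2F_4$ | $[\Gamma Y]$ for $Y=F_4$, $C_4$ or $\tilde D_4$ $(p=2)$, $G_2$ $(p=7)$, $A_1$ $(p\ge13)$; $[\Gamma\Gamma'A_1]$ $(p\ne2)$ |

As an example of reading Table 2, take $A_1^4<B_4$, whose factors have natural modules $a,b,c,d$. The invariant $8$-space is $(a\otimes b)\perp(c\otimes d)$, and moves give the other two pairings of the four letters. By Lemma 3.4, a diagonal subgroup is therefore $F_4$-irreducible exactly when it is twisted. The classes are the orbits of $S_4$ on the twisted gluings.
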